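\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}

\def\U{\vec{U}}
\def\V{\vec{V}}
\def\W{\vec{W}}
\def\X{\vec{X}}
\def\Rt{\mathbb{R}^{3}}
\def\pv{\noindent{\bf Proof.}~}
\def\finpv{\hfill$\blacksquare$\medskip}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{\bf Liouville theorems for stationary Navier-Stokes equations: exceptional sets, Besov spaces and Morrey spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A solution of the 3D stationary Navier-Stokes equations which belongs to $L^{9/2}(\Rt)$ is zero. For solutions that vanish at infinity, and in particular for solutions in any $L^r(\Rt)$ with $3\le r<+\infty$, we prove that this hypothesis is needed only outside horns of width $|x|^{17/20}$ around finitely many lines. The hypothesis $L^4$ is needed only in an arbitrarily thin conical neighborhood of three planes. No rate of decay is assumed elsewhere. We also prove Liouville theorems in a single Besov space $\dot B^{-s}_{p,\infty}$ for every $\frac92<p<+\infty$, and in a new range of Morrey spaces.
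\end{abstract}

\section{Introduction}
We consider in $\Rt$ the stationary incompressible Navier-Stokes equations
\begin{equation}\label{NS}
-\Delta\U+(\U\cdot\nabla)\U+\nabla P=0,\qquad \dv\U=0,
\end{equation}
for a velocity $\U$ and a pressure $P$. By a weak solution we mean a distributional solution with $\U\in L^2_{loc}(\Rt)$. The \emph{Liouville problem} asks which conditions at infinity force $\U=0$.

The classical condition, due to Galdi \cite[Theorem X.9.5]{Galdi}, is $\U\in L^{9/2}(\Rt)$. It was refined by a logarithm in \cite{CW16} and under a smallness condition in $L^{9/2,\infty}$ in \cite{KTW}, and Seregin \cite{Ser} treated $L^6\cap BMO^{-1}$. Chamorro, Jarr\'in and Lemari\'e-Rieusset \cite[Theorem 1]{CJL} proved that a weak solution is zero if
\begin{equation}\label{old}
\U\in L^p(\Rt),\ \ 3\le p\le\tfrac92,\qquad\text{or}\qquad
\U\in L^p\cap\dot B^{\frac3p-\frac32}_{\infty,\infty}(\Rt),\ \ \tfrac92<p<6 .
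\end{equation}
We weaken both of these hypotheses.

Chamorro and Vergara-Hermosilla \cite{CV}, and then Jiang, Sun, Vergara-Hermosilla and Zhao \cite{JSVZ}, allowed exponents above $\frac92$ in part of the space. In a horn of width $|x|^\gamma$ around a half-line, $0<\gamma<1$, they admit exponents below $3+\frac3{2\gamma}$. They require exponents below $\frac92$ elsewhere, and the corresponding integrability of the pressure. Their restriction comes from the volume of the horn, through H\"older's inequality. We show that there are large regions in which no rate of decay is needed at all.

\begin{Definition}
A solution \emph{vanishes at infinity} if it is smooth and $\U(x)\to0$, $P(x)\to0$ as $|x|\to+\infty$. A cone $\Gamma=\{t\omega: t\ge0,\ \omega\in K\}$ is \emph{admissible} if $K$ is a finite union of disjoint compact subsets of the unit sphere, each contained in an open dihedral wedge of angle $\frac\pi3$ whose edge passes through the origin.
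\end{Definition}

Every weak solution in $L^r(\Rt)$, $3\le r<+\infty$, vanishes at infinity once a constant is added to $P$ (Lemma \ref{L:Lr}). Our main result therefore applies to all of them.

\begin{Theorem}\label{T1}
Let $(\U,P)$ be a solution of (\ref{NS}) which vanishes at infinity.
\begin{enumerate}
\item[1)] If $\U\in L^4(\Rt\setminus\Gamma)$ for an admissible cone $\Gamma$, then $\U=0$.
\item[2)] Let $4<p\le\frac92$, let $A>0$ and let $\Lambda$ be a finite union of lines through the origin. Set
$$\mathcal H=\{x\in\Rt:\ \dist(x,\Lambda)\le A|x|^{\gamma}\},\qquad \gamma=\frac{p+4}{4(p-2)}.$$
If $\U\in L^p(\Rt\setminus\mathcal H)$, then $\U=0$.
\end{enumerate}
\end{Theorem}

The Dirichlet integral is not assumed to be finite. Since $\U$ is bounded, the first point also covers exponents below $4$. An admissible cone can fill almost all the space: take three planes through a common line, at angles $\frac\pi3$, and let $\Gamma$ be the set of points at distance at least $\varepsilon|x|$ from them. So the hypothesis is needed only on a set of arbitrarily small density, and this set does not separate the origin from infinity. For $p=\frac92$ we get $\gamma=\frac{17}{20}$. In such a horn, \cite{JSVZ} requires an exponent below $\frac{81}{17}\approx4.76$, whereas Theorem \ref{T1} allows every finite exponent.

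The proof rests on the sign of the head pressure, a tool which goes back to Gilbarg and Weinberger \cite{GW}. This sign turns the momentum equation, tested against holomorphic vector fields, into a Phragm\'en-Lindel\"of principle for the pressure. Testing the momentum equation so as to obtain a signed quantity is a known idea: see \cite{FR,SS,CC} for radial fields, and Liu and Luo \cite{LL} for a recent use in the Liouville problem. We also use the bound $\nabla^2P\in L^1$ of \cite{CLMS}, which was applied to this problem in \cite{KPR}.

\medskip
We turn to the second condition in (\ref{old}). For $s>0$, the space $\dot B^{-s}_{p,\infty}(\Rt)$ is defined by $\sup_{t>0}t^{s/2}\|h_t*f\|_{L^p}<+\infty$, where $h_t$ is the heat kernel. A theorem of Chae and Wolf \cite{CW19} on the potential of $\U$ covers smooth solutions in $\dot B^{-s}_{\infty,\infty}$ for $\frac56\le s<1$; see also \cite{CY,Tan} for solutions with finite Dirichlet integral. In our second theorem, the negative regularity required tends to zero as $p$ decreases to $\frac92$.

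\begin{Theorem}\label{T2}
Let $\frac92<p<+\infty$ and $\frac45-\frac{18}{5p}\le s<1-\frac3p$. If a weak solution $\U$ of (\ref{NS}) belongs to $\dot B^{-s}_{p,\infty}(\Rt)$, then $\U=0$.
\end{Theorem}

By interpolation, $L^p\cap\dot B^{-\beta}_{\infty,\infty}\subset\dot B^{-\beta(1-p/m)}_{m,\infty}$ for $m>p$. Taking $m$ large, we see that Theorem \ref{T2} contains the second case of (\ref{old}).

\medskip
Finally, for $1\le p\le q<+\infty$ the Morrey space $\dot M^{p,q}(\Rt)$ is defined by the bound $\int_{B(x,r)}|f|^p\le c\,r^{3-3p/q}$ for all balls. The Liouville property was proved in \cite[Theorem 2]{CJL} for $\dot M^{2,3}\cap\dot M^{2,q}$, $q>3$, and by Jarr\'in \cite{Jar} for $\dot M^{p,q}$ with $3\le p<q<\frac92$. For smooth solutions and $p<3$, it follows from \cite{CW19} and from the work of Cho, Neustupa and Yang \cite{CNY} when $3<q\le\max(\frac{18}5,\frac{9p}{p+3})$. We enlarge this range for every $p<3$.

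\begin{Theorem}\label{T3}
Let $1\le p<3$ and
$$3<q\le q(p)=\tfrac38\Big(5+p+\sqrt{p^2-6p+25}\Big).$$
If a weak solution $\U$ of (\ref{NS}) belongs to $\dot M^{p,q}(\Rt)$, then $\U=0$.
\end{Theorem}

We have $q(1)\approx3.93$ and $q(2)\approx4.17$, to be compared with $\frac{18}5=3.6$, and $q(p)\to\frac92$ as $p\to3$.

We do not settle whether $\U\in L^r(\Rt)$ alone implies $\U=0$ for some $r>\frac92$, nor whether cones can be allowed in Theorem \ref{T1} when $p>4$. The exponents of Theorem \ref{T1} have the following heuristic meaning. A vortex core of radius $|x_3|^{3/4}$ and speed $|x_3|^{-1/2}$ around the $x_3$-axis would carry a constant flux of energy. The swirl around it, of size $|x_3|^{1/4}(x_1^2+x_2^2)^{-1/2}$, misses both hypotheses by a logarithm. We do not claim that such a solution exists.

Theorem \ref{T1} is proved in Section \ref{S2}, and Theorems \ref{T2} and \ref{T3} in Section \ref{S3}. Section \ref{S4} contains the proofs of two technical lemmas on the pressure.

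\section{The Liouville problem in Lebesgue spaces with an exceptional set}\label{S2}
We write $B_R=B(0,R)$, $\hat x=x/|x|$ and $E(R)=\int_{B_R}|\nabla\U|^2$. The constants $c$ and $c_0>0$ may depend on the solution and on the data of the theorems, but not on the scales.

We first recall the interior theory of the Stokes system (see \cite{ST}). If $\U$ is a weak solution and $B$ is a ball of radius $r$, then on $2B$ we have
\begin{equation}\label{split}
\U=\mathcal K*(\mathbf 1_{2B}\,\U\otimes\U)+\vec Z .
\end{equation}
Here $\mathcal K$ is smooth away from $0$ and homogeneous of degree $-2$, and $\vec Z$ solves the homogeneous Stokes system in $2B$, so it is biharmonic. By the Calder\'on-Zygmund theorem, for $1<m<+\infty$,
\begin{equation}\label{stokes}
\|\nabla\U\|_{L^m(B)}\le c\,\big\||\U|^2\big\|_{L^m(2B)}+c\,r^{-1}\|\U\|_{L^m(2B)} .
\end{equation}
The next two lemmas follow from this estimate. They are proved in Section \ref{S4}.

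\begin{Lemma}\label{L:Lr}
A weak solution $\U\in L^r(\Rt)$, $3\le r<+\infty$, vanishes at infinity for a suitable choice of the constant in $P$.
\end{Lemma}

\begin{Lemma}\label{L:P}
Let $(\U,P)$ vanish at infinity, and let $\U\in L^p(G)$ with $G$ open and $4\le p<+\infty$. Set
$$G^\circ=\{y:\ |y|\ge1,\ B(y,|y|^{4/5})\subset G\}.$$
Let $G'$ be a measurable set, each point of which is the vertex of a closed infinite circular cone, of fixed aperture, contained in $G^\circ$. Then $P\in L^{p/2}(G')$.
\end{Lemma}

In the rest of this section $(\U,P)$ vanishes at infinity. The head pressure $Q=P+\frac12|\U|^2$ tends to zero at infinity and satisfies
$$\Delta Q-\U\cdot\nabla Q=|\nabla\wedge\U|^2\ge0 .$$
The maximum principle gives $Q\le0$. Hence
\begin{equation}\label{sign}
|P|=-P=|Q|+\tfrac12|\U|^2,\qquad 2|P|-U_1^2-U_2^2=2|Q|+U_3^2 ,
\end{equation}
where the second identity holds in every orthonormal frame. For a vector field $\X$, set
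$$\mathcal B(\X)=|P|\dv\X-\sum_{i,j}U_iU_j\,\partial_jX_i .$$
Testing (\ref{NS}) against $\X\in\mathcal C_0^\infty(\Rt)$ gives
\begin{equation}\label{virial}
\int\mathcal B(\X)\,dx=\int\U\cdot\Delta\X\,dx .
\end{equation}
We will also use the fact that $\int_{B_R}|f|=o(R^{3-3/m})$ whenever $f\in L^m$ with $1<m<+\infty$.

\medskip
Our first proposition says that decay in the mean propagates into an admissible cone.

\begin{Proposition}\label{P:cone}
Let $4\le p<+\infty$ and let $\Gamma$ be an admissible cone. If $\U\in L^p(\Rt\setminus\Gamma)$, then
$$\int_{B_R}|P|\,dx=o\big(R^{3-\frac6p}\big)\qquad\text{as }R\to+\infty.$$
\end{Proposition}

\pv Let $K_1,\dots,K_N$ be the compact sets which make up $K$. Choose $\delta>0$ so small that their closed $3\delta$-neighborhoods in the sphere are disjoint and still lie in the corresponding wedges. For $R_0$ large, set
$$G'=\{x:\ |x|\ge R_0,\ \dist(\hat x,K)\ge\delta\}.$$
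Lemma \ref{L:P} applies with $G=\Rt\setminus\Gamma$ and the cones of vertex $x$, axis $\hat x$ and half-angle $\delta/2$. Thus $P\in L^{p/2}(G')$, which gives the desired bound on $B_R\cap G'$. Now fix $i$, and let $0\le\psi\le1$ be a smooth function on the sphere, equal to $1$ on the $\delta$-neighborhood of $K_i$ and supported in its $2\delta$-neighborhood. It remains to estimate $\int_{B_R}\psi(\hat x)|P|$.

Choose coordinates in which the wedge containing $\supp\psi$ is $\{|\arg\zeta|<\frac\pi6\}$, where $\zeta=x_1+ix_2$. On this sector, define a holomorphic function $f$ by
$$f'(\zeta)=\zeta^{-\frac54}\Big(1+\frac\zeta R\Big)^{-\frac74},\qquad f(\zeta)=-\int_1^{+\infty}f'(t\zeta)\,\zeta\,dt .$$
Since $|f'(t\zeta)|\le t^{-5/4}|f'(\zeta)|$ for $t\ge1$, we have $|f|\le4|\zeta||f'|$. When $\hat x\in\supp\psi$, we have $|\zeta|\approx|x|$ and $|\arg\zeta|\le\alpha$ for some $\alpha<\frac\pi6$. Therefore $|\arg f'|\le3\alpha<\frac\pi2$, and uniformly in $R$
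$$\mathrm{Re}\,f'\approx|f'|\approx w(x):=|x|^{-\frac54}\Big(1+\frac{|x|}R\Big)^{-\frac74}.$$
The field $\X^{(1)}=(\mathrm{Re}f,\mathrm{Im}f,0)$ is harmonic. The Cauchy-Riemann equations and (\ref{sign}) give
$$\mathcal B(\X^{(1)})=(\mathrm{Re}\,f')\big(2|Q|+(\U\cdot\nu_1)^2\big),$$
where $\nu_1$ is a unit vector along the edge of the wedge.

Small rotations of the wedge still contain $\supp\psi$. We repeat the construction with two of them, chosen so that the three edge directions $\nu_1,\nu_2,\nu_3$ are linearly independent, and we call $\X$ the sum of the three fields. For $\hat x\in\supp\psi$ we obtain, using (\ref{sign}),
$$\mathcal B(\X)\ge c_0\,w|P|,\qquad|\X|\le c|x|w,\qquad|\nabla\X|\le c\,w,\qquad\Delta\X=0 .$$

Let $0\le\eta\le1$ be smooth, with $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,+\infty[$. For $L$ large, put $\sigma(x)=\psi(\hat x)\,\eta(|x|/R_0)\,(1-\eta(|x|/L))$. We apply (\ref{virial}) to $\sigma\X$. As $|\nabla^k\sigma|\le c|x|^{-k}$ for $k=1,2$ and $|\U|/|x|\le|P|+|x|^{-2}$, we get
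$$\int\sigma w|P|\,dx\le c\int_{\supp\nabla\sigma}w\,\big(|P|+|x|^{-2}\big)dx .$$
The integral of $w|x|^{-2}$ over $|x|\ge R_0$ is bounded independently of $R$, and so is the integral of $w|P|$ over $R_0\le|x|\le2R_0$. On $L\le|x|\le2L$ we have $w\le R^{7/4}L^{-3}$. Since $P$ tends to zero, the integral of $w|P|$ over this annulus tends to zero as $L\to+\infty$. The rest of $\supp\nabla\sigma$ lies in $G'$. Hence
$$\int_{|x|\ge2R_0}\psi(\hat x)\,w|P|\,dx\le c+c\int_{G'}w|P|\,dx .$$
Since $1<\frac p{p-2}\le2$, the function $w$ belongs to $L^{p/(p-2)}(\Rt)$, with norm $cR^{7/4-6/p}$, and this exponent is positive. For every fixed $M$, the last integral is therefore at most
$$c(M)+cR^{\frac74-\frac6p}\,\|P\|_{L^{p/2}(G'\setminus B_M)} ,$$
so it is $o(R^{7/4-6/p})$. We conclude by noting that $w\ge\frac14R^{-5/4}$ on $B_R$. \finpv

Proposition \ref{P:cone} controls quadratic quantities, while the flux of energy is cubic. To close this gap we bound $P$ uniformly on most of the boundaries of the cubes $C_t=[-t,t]^3$.

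\begin{Lemma}\label{L:slice}
For every $R>0$ we have
$$\int_R^{2R}\sup_{\partial C_t}|P|\,dt\le c\,M_R,\qquad\text{where}\quad M_R=E(16R)+R^{-2}\int_{B_{16R}}|P|\,dx .$$
\end{Lemma}

\pv We cut off $\U$ in the annulus $8R<|x|<16R$ and correct the divergence there with the Bogovskii operator \cite[Section III.3]{Galdi}. This gives a divergence free field $\V\in\mathcal C_0^\infty(B_{16R})$, equal to $\U$ on $B_{8R}$. As $|\U|^2\le2|P|$, it satisfies $\|\nabla\V\|_{L^2}^2\le cM_R$.

Let $\Pi$ be the Newtonian potential of $\sum_{i,j}\partial_iV_j\,\partial_jV_i$. By the div-curl theorem of \cite{CLMS}, this source belongs to the Hardy space, with norm at most $c\|\nabla\V\|^2_{L^2}$. Thus $\|\nabla^2\Pi\|_{L^1}\le cM_R$. Since $\Pi$ tends to zero at infinity,
$$|\Pi(x)|\le\int_{\mathbb R^2}|\partial_1\partial_2\Pi(y_1,y_2,x_3)|\,dy_1dy_2,$$
and the same holds in the other two directions. It follows that $\int_R^{2R}\sup_{\partial C_t}|\Pi|\,dt\le cM_R$.

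The function $P-\Pi$ is harmonic in $B_{8R}$, and $\|\Pi\|_{L^1(B_{8R})}\le cR^2\|\Delta\Pi\|_{L^1}\le cR^2M_R$. The mean value property gives $|P-\Pi|\le cM_R/R$ on $B_{4R}$, which contains $C_{2R}$. \finpv

\begin{Proposition}\label{P:flux}
Assume that there is a measurable set $\Omega\subset\Rt$ such that, as $R\to+\infty$,
$$\int_{B_R}|P|=o(R^2),\qquad\int_{B_R\setminus\Omega}|P|^{\frac32}=o(R),\qquad\int_{B_R\cap\Omega}|Q|=o(R^{\frac32}).$$
Then $\U=0$.
\end{Proposition}

\pv By (\ref{NS}) we have $|\nabla\U|^2=\dv\big(\frac12\nabla|\U|^2-Q\U\big)$. Since $\U$ and $Q$ are bounded, testing this identity against a cut-off function gives $E(R)\le cR^2$ for $R\ge1$. Integrating it over $C_t$ and using (\ref{sign}), we get for $R\le t\le2R$
$$E(R)\le\int_{\partial C_t}|\U||\nabla\U|+\sqrt2\int_{\partial C_t\setminus\Omega}|P|^{\frac32}+\Big(2\sup_{\partial C_t}|P|\Big)^{\frac12}\int_{\partial C_t\cap\Omega}|Q| .$$
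By Chebyshev's inequality, we can choose $t$ such that the three integrals and the supremum are each at most five times their mean over $[R,2R]$. With Lemma \ref{L:slice}, this yields
$$E(R)\le\frac cR\Big(E(4R)\int_{B_{4R}}|P|\Big)^{\frac12}+\frac cR\int_{B_{4R}\setminus\Omega}|P|^{\frac32}+c\,\frac{M_R^{1/2}}{R^{3/2}}\int_{B_{4R}\cap\Omega}|Q| .$$
By the hypotheses, $E(R)\le\varepsilon(R)\,(1+E(16R))$ with $\varepsilon(R)\to0$. For $R$ large we have $\varepsilon(R)\le16^{-3}$, and iteration gives $E(R)\le1+16^{-3n}E(16^nR)$ for all $n$. Letting $n\to+\infty$, we find $E(R)\le1$. Then $E(R)\le2\varepsilon(R)\to0$. So $\U$ is constant, and hence zero. \finpv

\noindent\textbf{End of the proof of Theorem \ref{T1}.}

\medskip\noindent
1) Proposition \ref{P:cone} with $p=4$ gives $\int_{B_R}|Q|\le\int_{B_R}|P|=o(R^{3/2})$. We apply Proposition \ref{P:flux} with $\Omega=\Rt$.

\medskip\noindent
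2) Note that $\frac{17}{20}\le\gamma<1$. Write $d(x)=\dist(x,\Lambda)$ and, for $R_0$ large, set
$$G'=\{x:\ |x|>R_0,\ d(x)>2A|x|^\gamma\},\qquad\Omega=\Rt\setminus G' .$$
We check the three hypotheses of Proposition \ref{P:flux} in turn.

\emph{First hypothesis.} Outside a ball, $\mathcal H$ is contained in an admissible cone made of thin circular cones. Since $\U$ is bounded, Proposition \ref{P:cone} gives
\begin{equation}\label{mean}
\int_{B_R}|P|\,dx=o\big(R^{3-\frac6p}\big),
\end{equation}
and $3-\frac6p<2$.

\emph{Second hypothesis.} We apply Lemma \ref{L:P} with $G=\Rt\setminus\mathcal H$. Since $\gamma>\frac45$, we have $G'\subset G^\circ$ for $R_0$ large. Fix $\delta>0$, small compared with the angles between the half-lines of $\Lambda$. For $x\in G'$, let $n=\hat x$ if $d(x)\ge\delta|x|$, and $n=\hat x+\delta\nabla d(x)$ otherwise. If $y=x+tv$ with $t\ge0$ and $|v-n|\le\delta/2$, then
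$$d(y)\ge d(x)+\tfrac\delta2t,\qquad|x|\le|y|\le|x|+2t .$$
In the first case, the lower bound on $d(y)$ holds because $d$ is homogeneous and $1$-Lipschitz. In the second case, $x$ and $y$ have the same nearest line, and the distance to a line is convex. Moreover $|y|^\gamma\le|x|^\gamma+2R_0^{\gamma-1}t$, so $y\in G'$ as soon as $8AR_0^{\gamma-1}\le\delta$. Lemma \ref{L:P} now gives $P\in L^{p/2}(G')$. Consequently
$$\int_{B_R\setminus\Omega}|P|^{\frac32}dx=o\big(R^{3-\frac9p}\big)=o(R).$$

\emph{Third hypothesis.} Here (\ref{mean}) is not sufficient, and we use the balance of momentum across each horn. Take a half-line of $\Lambda$ as the positive $x_3$-axis and write $x'=(x_1,x_2)$. For $R$ large, set $\rho=10AR^\gamma$ and
$$T_R=\{|x'|\le2\rho,\ \tfrac R2\le x_3\le4R\},\qquad S_R=T_R\cap\{|x'|\ge\rho\}.$$
Then $T_R\subset B_{5R}$ and $S_R\subset G'\setminus B_{R/2}$. We apply (\ref{virial}) to
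$$\X=(x_1,x_2,0)\,\chi(|x'|/\rho)\,\xi^2(x_3/R),$$
where the cut-off $\chi$ equals $1$ on $[0,1]$ and vanishes beyond $2$, and the cut-off $\xi$ equals $1$ on $[1,2]$ and is supported in $[\frac12,4]$. By (\ref{sign}) and Young's inequality,
\begin{align*}
\mathcal B(\X)&\ge\chi\xi^2\big(2|Q|+U_3^2\big)-c|P|\mathbf 1_{S_R}-c\,\frac\rho R\,\chi\xi\,|U_3||\U|\\
&\ge2\chi\xi^2|Q|-c|P|\mathbf 1_{S_R}-c\,\frac{\rho^2}{R^2}|P|\mathbf 1_{T_R}.
\end{align*}
We also have $|\Delta\X|\le c\rho^{-1}\mathbf 1_{S_R}+c\rho R^{-2}\mathbf 1_{T_R}$, so that
$$|\U\cdot\Delta\X|\le c\big(|P|+\rho^{-2}\big)\mathbf 1_{S_R}+c\Big(\frac{\rho^2}{R^2}|P|+R^{-2}\Big)\mathbf 1_{T_R}.$$
Therefore
\begin{equation}\label{transverse}
\int_{|x'|\le\rho,\ R\le x_3\le2R}|Q|\,dx\le c\int_{S_R}|P|\,dx+c\,\frac{\rho^2}{R^2}\int_{B_{5R}}|P|\,dx+cR .
\end{equation}
The choice of $\gamma$ and the condition $p\ge4$ give
$$(2\gamma+1)\Big(1-\frac2p\Big)=\frac32,\qquad2\gamma+1-\frac6p=\frac32+\frac3{p-2}-\frac6p\le\frac32 .$$
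The set $S_R$ has volume $cR^{2\gamma+1}$, and $\|P\|_{L^{p/2}(S_R)}\to0$. So the first term on the right of (\ref{transverse}) is $o(R^{3/2})$ by H\"older's inequality. The second term is $o(R^{3/2})$ by (\ref{mean}). As $R$ runs over the large powers of $2$ and the axis runs over the half-lines of $\Lambda$, the cylinders on the left of (\ref{transverse}) cover $\Omega$ up to a bounded set. Summing, we obtain $\int_{B_R\cap\Omega}|Q|=o(R^{3/2})$.

Proposition \ref{P:flux} gives $\U=0$. \finpv

\section{The Liouville problem in Besov and Morrey spaces}\label{S3}
We split $\U$ into low and high frequencies, as in the proof of the refined Sobolev inequalities \cite{GMO}, at a length adapted to the distance from the origin. Fix an even function $\phi\in\mathcal C_0^\infty(B_1)$ with $\phi\ge0$ and $\int\phi=1$, and set $\phi_\ell=\ell^{-3}\phi(\cdot/\ell)$ and $\U_\ell=\phi_\ell*\U$. Under the hypotheses of either theorem we have
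\begin{equation}\label{beta}
\|\U_\ell\|_{L^\infty}\le c\,\ell^{-\beta}\quad\text{for all }\ell>0,\qquad\text{with }0<\beta<1 .
\end{equation}
Here $\beta=s+\frac3p$ in Theorem \ref{T2} and $\beta=\frac3q$ in Theorem \ref{T3}. We denote by $S^\ell$ the $\ell$-neighborhood of a set $S$.

\begin{Lemma}\label{L:reg}
A weak solution which satisfies (\ref{beta}) is smooth, and $E(R)\le cR^3$ for $R\ge1$. Moreover, for every bounded measurable set $S$ and every $\ell>0$,
\begin{equation}\label{high}
\int_S|\U-\U_\ell|^3dx\le c\,\ell^{2-\beta}\int_{S^\ell}|\nabla\U|^2dx .
\end{equation}
\end{Lemma}

\pv Suppose that $\U\in L^m_{loc}$ for some $m\ge2$. The moments of order $0$ and $1$ of $\phi_1-\phi_2$ vanish. So $(\phi_1-\phi_2)*\mathcal K$ is integrable, and by scaling $\|(\phi_\ell-\phi_{2\ell})*\mathcal K\|_{L^1}=c\ell$. On any ball $B$, (\ref{split}) then gives $\|\U_\ell-\U_{2\ell}\|_{L^{m/2}(B)}\le c_B\,\ell$ for small $\ell$. With (\ref{beta}) we get, for $k\ge m$,
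$$\int_B|\U_\ell-\U_{2\ell}|^kdx\le c_B\,\ell^{\frac m2-\beta(k-\frac m2)} .$$
Summing the $L^k$ norms over dyadic $\ell$, we find $\U\in L^k_{loc}$ for all $k<m\frac{1+\beta}{2\beta}$. Since $\frac{1+\beta}{2\beta}>1$, finitely many steps lead from $m=2$ to an exponent above $3$. Then $\U$ and $P$ are smooth by \cite[Theorem X.1.1]{Galdi}.

Next, write $\U-\U_\ell=\sum_{j\ge0}\V_j$, with $\V_j=\U_{\ell_{j+1}}-\U_{\ell_j}$ and $\ell_j=2^{-j}\ell$. We have
\begin{equation}\label{pieces}
\|\V_j\|_{L^2(S)}\le c\,\ell_j\|\nabla\U\|_{L^2(S^\ell)},\qquad\|\V_j\|_{L^\infty}\le c\,\ell_j^{-\beta}.
\end{equation}
Using $\|\V_j\|_{L^3}^3\le\|\V_j\|_{L^2}^2\|\V_j\|_{L^\infty}$ and summing the $L^3$ norms, we obtain (\ref{high}).

We now recall the Caccioppoli inequality (see \cite{Ser,CJL}). Let $\frac r2\le\rho<r$ and $S=B_r\setminus B_{r/2}$, and let $\varphi$ be a cut-off function between $B_\rho$ and $B_r$. The Bogovskii operator on $S$ gives a field $\W$, vanishing on $\partial S$, with $\dv\W=\U\cdot\nabla\varphi$ and $\|\nabla\W\|_{L^m}\le c\|\U\cdot\nabla\varphi\|_{L^m}$ for $m=2,3$. Testing (\ref{NS}) against $\varphi\U-\W$ eliminates the pressure and yields
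\begin{equation}\label{cacc}
E(\rho)\le\frac c{r-\rho}\Big(\|\nabla\U\|_{L^2(S)}\|\U\|_{L^2(S)}+\|\U\|_{L^3(S)}^3\Big).
\end{equation}

Let $1\le\rho<\rho'\le2$ and $h=\rho'-\rho$. We take $r=\rho+\frac h2$ and $\ell=\varepsilon h$, with $\varepsilon$ small and fixed. By (\ref{beta})--(\ref{cacc}), and since $\ell^{2-\beta}\le\ell$,
$$E(\rho)\le\frac ch\Big(\ell E(\rho')+\ell^{-\beta}E(\rho')^{\frac12}+\ell^{-3\beta}\Big)\le\frac12E(\rho')+\frac c{h^4}.$$
The standard iteration lemma \cite[Lemma V.3.1]{Gia} absorbs the term $\frac12E(\rho')$ and gives $E(1)\le c$. This constant depends only on $\phi$, $\beta$ and the constant in (\ref{beta}). The same bound therefore holds on every unit ball, and $E(R)\le cR^3$ follows. \finpv

We set
$$\Phi(R)=\frac1R\int_{B_{2R}\setminus B_R}|\U|^3dx,\qquad D(R)=\int_{B_{4R}\setminus B_{R/2}}|\nabla\U|^2dx .$$

\begin{Proposition}\label{P:lambda}
Let $\U$ be a weak solution which satisfies (\ref{beta}). Assume that there are $a,b,c>0$ and $0<\theta\le1$ such that, for every $\lambda>0$ and all $R\ge R(\lambda)$,
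\begin{equation}\label{key}
\Phi(R)\le c\,\lambda^aD(R)^\theta+c\,\lambda^{-b}.
\end{equation}
Then $\U=0$.
\end{Proposition}

\pv By (\ref{cacc}) with $\rho=R$ and $r=2R$, and by the H\"older and Young inequalities, we have for $R\ge1$
\begin{equation}\label{cacc2}
E(R)\le cR^{-\frac16}D(R)^{\frac12}\Phi(R)^{\frac13}+c\,\Phi(R)\le c\,\Phi(R)+cR^{-\frac16}\big(1+D(R)\big).
\end{equation}
We first fix $\lambda$ small. Since $D^\theta\le1+D$, we get $E(R)\le4^{-4}E(4R)+c$ for large $R$. Iterating and using $E(R)\le cR^3$, we see that $E$ is bounded. In particular $D(R)\to0$.

We now take any $\lambda>0$ and let $R\to+\infty$ in (\ref{key}) and (\ref{cacc2}). This gives $\int_{\Rt}|\nabla\U|^2\le c\lambda^{-b}$, with $c$ independent of $\lambda$. Letting $\lambda\to+\infty$, we find that $\U$ is constant, and (\ref{beta}) forces $\U=0$. \finpv

In the two proofs below, $S=B_{2R}\setminus B_R$, and $\ell$ is $\lambda$ times a power of $R$ with exponent less than $1$. Thus $\ell\le R/2$ for $R\ge R(\lambda)$, and then $\int_{S^\ell}|\nabla\U|^2\le D(R)$.

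\subsection{Proof of Theorem \ref{T2}}
The hypothesis gives $\|\U_\ell\|_{L^p}\le c\,\ell^{-s}$ for all $\ell>0$. Take $\ell=\lambda R^{5/6}$. By H\"older's inequality and the lower bound on $s$,
$$\frac1R\int_S|\U_\ell|^3dx\le cR^{2-\frac9p}\ell^{-3s}=c\,\lambda^{-3s}R^{2-\frac9p-\frac{5s}2}\le c\,\lambda^{-3s}.$$
For the high frequencies, set
$$\theta=\frac{p-3}{p-2},\qquad a=\frac{2(p-3)-sp}{p-2}.$$
The two bounds on $s$ give $0<a\le\frac65$. By interpolation and (\ref{pieces}),
$$\|\V_j\|_{L^3(S)}^3\le\|\V_j\|_{L^2(S)}^{2\theta}\,\|\V_j\|_{L^p}^{\frac p{p-2}}\le c\,\ell_j^{\,a}D(R)^\theta .$$
Summing the $L^3$ norms over $j$, we obtain
$$\frac1R\int_S|\U-\U_\ell|^3dx\le\frac cR\,\ell^aD(R)^\theta\le c\,\lambda^aD(R)^\theta .$$
So (\ref{key}) holds with $b=3s$, and $\U=0$. \finpv

\subsection{Proof of Theorem \ref{T3}}
Let $\beta=\frac3q$ and $\ell=\lambda R^{1/(2-\beta)}$. By (\ref{high}),
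$$\frac1R\int_S|\U-\U_\ell|^3dx\le c\,\lambda^{2-\beta}D(R).$$
The Morrey bound gives $\int_S|\U_\ell|^p\le cR^{3-p\beta}$. With (\ref{beta}) we get
$$\frac1R\int_S|\U_\ell|^3dx\le cR^{2-p\beta}\ell^{-(3-p)\beta}=c\,\lambda^{-(3-p)\beta}R^{\kappa},\qquad\kappa=\frac{p\beta^2-(5+p)\beta+4}{2-\beta}.$$
The exponent $\kappa$ has the sign of $4q^2-3(5+p)q+9p$. This polynomial equals $-9$ at $q=3$, and its larger root is $q(p)$. Hence $\kappa\le0$. So (\ref{key}) holds with $a=2-\beta$, $b=(3-p)\beta$ and $\theta=1$, and $\U=0$. \finpv

\section{Appendix: Proofs of Lemmas \ref{L:Lr} and \ref{L:P}}\label{S4}
\noindent\textbf{Proof of Lemma \ref{L:Lr}.} The solution is smooth by \cite[Theorem X.1.1]{Galdi}. Solutions in $L^3(\Rt)$ are bounded (see \cite[Section 3.2]{CJL}), so we may assume $r>3$. Suppose that $\U$ is bounded in $L^m$ uniformly on unit balls, with $m\ge r$. By (\ref{stokes}) and the Sobolev embedding, the same holds in $L^k$ whenever $\frac1k>\frac2m-\frac13$. After finitely many steps we get $\U\in L^\infty$.

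Summing (\ref{stokes}) over unit balls now gives $\U\in W^{1,r}(\Rt)$. Hence $\widetilde P=\sum_{i,j}\mathcal R_i\mathcal R_j(U_iU_j)$ belongs to $W^{1,r}(\Rt)$, where the $\mathcal R_i$ are the Riesz transforms. As $r>3$, both $\U$ and $\widetilde P$ tend to zero at infinity. Finally, by (\ref{NS}), $\nabla(P-\widetilde P)$ is harmonic and belongs to $W^{-1,r}(\Rt)$, so it is zero. \finpv

\noindent\textbf{Proof of Lemma \ref{L:P}.} Cover $G^\circ$ by balls $B(y,\frac14|y|^{4/5})$, with $y\in G^\circ$, whose doubles have bounded overlap. On each of them we apply (\ref{stokes}) with $m=\frac p2$, together with $r^{-1}|\U|\le|\U|^2+r^{-2}$. Since $\frac{4p}5>3$, summation gives
$$\int_{G^\circ}|\nabla\U|^{\frac p2}dx\le c\int_G|\U|^pdx+c\int_{|x|\ge\frac12}|x|^{-\frac{4p}5}dx<+\infty .$$
Thus $F_{ij}=\partial_jU_i-U_iU_j$ belongs to $L^{p/2}(G^\circ)$, and (\ref{NS}) reads $\partial_iP=\sum_j\partial_jF_{ij}$.

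After reducing the aperture, finitely many directions suffice for the axes of the cones. We may therefore assume that $x+\Sigma\subset G^\circ$ for all $x\in G'$, with a single closed cone $\Sigma$. Let $g$ be a smooth function on the sphere, supported in $\Sigma$, with integral $1$, and set $\vec N(y)=g(\hat y)\,y/|y|^3$. Let $\chi_L(y)=\chi(|y|/L)$, where $\chi$ is a cut-off function equal to $1$ near $0$. Integrating along rays and using that $P$ tends to zero, we get
$$P(x)=-\lim_{L\to+\infty}\int\chi_L(y)\,\vec N(y)\cdot\nabla P(x+y)\,dy=\lim_{L\to+\infty}\sum_{i,j}\big\langle\partial_j(\chi_LN_i),\,F_{ij}(x+\cdot)\big\rangle .$$
The field $\vec N$ is homogeneous of degree $-2$ and smooth away from $0$. So $\partial_j(\chi_LN_i)$ is the sum of a multiple of the Dirac mass, a radially truncated Calder\'on-Zygmund kernel, and a function whose $L^1$ norm does not depend on $L$. The corresponding operators are bounded on $L^{p/2}(\Rt)$ uniformly in $L$. Their kernels are supported in $\Sigma$, so for $x\in G'$ we may replace $F_{ij}$ by $\mathbf 1_{G^\circ}F_{ij}$. Fatou's lemma then gives $\|P\|_{L^{p/2}(G')}\le c\|F\|_{L^{p/2}(G^\circ)}$. \finpv

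\end{document}
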